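# A Worst-Case Queueish Dictionary in Optimal Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dictionary is *queueish* if a search for $x$ takes $O(\log q(x))$ time, where $q(x)$ counts the elements accessed less recently than $x$. Iacono and Langerman introduced this property in 2002. They showed that no binary search tree has it, and they obtained $O(\log q(x)+\log\log n)$ amortized time by other means. Whether any dictionary is queueish has remained open. We construct one. It is deterministic and comparison-based, uses linear space, and finds $x$ in $O(\log\min(q(x),w(x)))$ worst-case time, where $w(x)$ is the working-set number. Predecessor and successor queries satisfy the corresponding bounds, and insertions and deletions take logarithmic time. We also prove that a deterministic queueish dictionary needs $\Omega(n\log n)$ bits besides its keys, even if its bounds are amortized. Our space bound is therefore optimal, and the queueish property, unlike the working-set property, cannot be obtained implicitly.

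## 1 Introduction

We study dictionaries in which the elements that have waited longest are the cheapest to find. Let $P$ be a set of $n$ keys from a total order. An *access* to $x$ is its insertion or a successful search for it. For $x\in P$, let $q(x)$ and $w(x)$ be the numbers of elements of $P$ whose last access came before and after that of $x$, respectively. Put
$$\tau(x)=1+\min(q(x),w(x)),$$
and put $\tau(x)=n+1$ for $x\notin P$. We write $\log z$ for $\log_2\max(z,2)$.

A capacity $N\ge n$ is fixed in advance; for a static set, $N=n$. We use a RAM with $\Theta(\log N)$-bit words, and assume that an operation counter fits in $O(1)$ words. A key occupies one word and can only be compared and moved. The operations are:

- **Search$(e)$** reports whether $e\in P$, and if so accesses $e$.
- **Predecessor$(e)$** and **Successor$(e)$** return the nearest keys $\mathrm{pred}(e)<e$ and $\mathrm{succ}(e)>e$ in $P\cup\{\pm\infty\}$. They are not accesses.
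- **Insert$(e)$** adds $e$ as the most recently accessed element.
- **Delete$(e)$** removes $e$.

The working-set bound $O(\log w(x))$ is well understood. Splay trees attain it in the amortized sense [13], and Iacono's structure attains it in the worst case [11]. Brodal, Kejlberg-Rasmussen and Truelsen attained it implicitly, with no space besides the keys [3]. Brodal and Kejlberg-Rasmussen extended this to predecessor and successor queries [2]. The stronger unified bound is attained in [1, 11], and recently by a binary search tree [4].

None of these bounds helps when a fixed, arbitrary permutation of $P$ is searched over and over, although every search then has $q(x)=0$. Iacono and Langerman [12] proposed the queueish bound $O(\log q(x))$. They gave a queueish priority queue, proved that no binary search tree is queueish, and gave a dictionary with an additional $O(\log\log n)$ amortized cost per search. Elmasry, Farzan and Iacono [7] later obtained the queueish and working-set bounds together for priority queues. For dictionaries, Howat, Iacono and Morin [10] list the existence of a queueish structure as an open problem, and we know of no improvement on [12]. Table 1 compares the bounds.

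| Ref. | Search$(x)$ | Guarantee | Additional words |
|---|---|---|---|
| [13] | $O(\log w(x))$ | amortized | $O(n)$ |
| [11] | $O(\log w(x))$ | worst case | $O(n)$ |
| [2, 3] | $O(\log w(x))$ | worst case | none |
| [12] | $O(\log q(x)+\log\log n)$ | amortized | $O(n)$ |
| This paper | $O(\log\min(q(x),w(x)))$ | worst case | $O(n)$, optimal |

*Table 1: Successful searches in a set of $n$ keys.*

**Theorem 1.** *There is a deterministic comparison-based dictionary that uses $O(N)$ words, is initialized empty in $O(N)$ time, and has the following worst-case bounds.*

1. *Search$(e)$ for $e\in P$ takes $O(\log\tau(e))$ time.*
2. *Predecessor$(e)$, Successor$(e)$ and an unsuccessful Search$(e)$ take $O(\log\min(\tau(\mathrm{pred}(e)),\tau(e),\tau(\mathrm{succ}(e))))$ time.*
3. *Insert and Delete take $O(\log N)$ time.*

**Theorem 2.** *A deterministic comparison-based dictionary on $n$ keys that searches for $x$ with $O(\log q(x))$ amortized comparisons needs $\Omega(n\log n)$ bits in addition to an array holding the keys.*

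Our structure resembles the interval technique of Brodal and Kejlberg-Rasmussen [2]. They cut the key space into intervals and assign these to levels of doubly exponential size, like the levels of [11]. A query stops at the first level that owns an interval containing it. An update repairs the intervals by moving a few elements at their ends, and leaves the higher levels alone.

Our queries stop by a similar rule, but our levels partition the *recency order*. If level $i$ simply stored the $2^{2^i}$ oldest elements, every element would enter all $\Theta(\log\log n)$ levels as it aged. Instead we close the recency order into a ring, with a sentinel between the newest and the oldest element. Every level cuts the whole ring into intervals and indexes each interval by key. A cheap search only permutes a few elements near the sentinel and may advance the sentinel. So it changes no interval of a high level unless an endpoint is nearby, and the indexes can be reused on the next trip around the ring. The rare repairs are done in the background.

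For memory management we use the fat nodes of Driscoll et al. [6], and chains of short pointers in the spirit of Chazelle [5]. Theorem 2 is proved by an encoding argument of the kind used for inverting permutations [8, 9].

## 2 Data structure

The elements and a sentinel $\bot$ form a doubly linked *ring* $Q$. Going forward from $\bot$, we meet the elements from oldest to newest. Thus $\tau(x)$ is the cyclic distance $\mathrm{dist}_Q(x,\bot)$. We also keep $P$ in a sorted doubly linked list and in a global balanced search tree.

Insertions, deletions and successful searches are called *updates*, and each update *touches* one element. Time is measured in updates, and $Q_t$ is the ring at time $t$. A successful search is a *front search* if its element is among the $\lfloor n/2\rfloor$ oldest, and a *rear search* otherwise. We have $\tau=q+1$ in the first case and $\tau=w+1$ in the second. One bit per element marks the older half. With a pointer to the border between the halves, these bits are maintained in constant time per update.

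The *record* of an element holds its key, its list pointers, and the times of its last access and its last front search. A global counter counts the front searches.

### 2.1 Notation

Let $k$ be a sufficiently large constant, and put
$$\ell_i=4^{i+k},\qquad s_i=2^{\ell_i},\qquad\text{so that } s_{i+1}=s_i^4 .$$
We may assume $N\ge s_2$. The *levels* are $i=2,\dots,L$, where $L$ is maximal with $s_L\le N$. When discussing a fixed level $i$ we write
$$b=s_{i-2},\qquad a=b^2,\qquad s=s_i=b^{16}.$$
Note that $s_{i-1}=b^4$, $\ell_i=16\log b$ and $2^i\le\sqrt{\ell_i}$. The constants hidden in our lemmas do not depend on $k$. We may therefore use inequalities that hold for all sufficiently large $b$.

**Blocks.** Each level has a private ring $V$, which is a slightly outdated version of $Q$. The positions of $V$ are called *cells*. They are partitioned into intervals called *blocks*, and a block with $s$ cells is *full*. A block stores its size, its first and last element, its two neighbouring blocks, and an *index* that supports searches by key. The level stores the block $C$ containing $\bot$, and the rank of $\bot$ in $C$. Each element of $V$ is assigned to a block, its *home*.

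A level is in *small* or *large mode*, and starts in small mode. In small mode it has a single block, and it maintains neither the ends of this block nor the rank of $\bot$. In large mode there is a *boundary* before the first cell of each block, even if there is only one block.

**Classes.** Every update gets a *class* $j\in\{0,\dots,L+1\}$. For a search this is the stage at which its element is found (Section 2.3). Insertions and deletions have class $L+1$. An update is *heavy* for level $i$ if $j\ge i-1$, and *light* otherwise.

**Rounds.** Level $i$ gets a *turn* at the times $t\equiv2^{i-1}\pmod{2^i}$. So each update gives a turn to at most one level, which we look up in a table of size $2^L$.

Each level divides time into *rounds*. The *progress* of a round is its number of front searches plus its number of heavy updates. At every turn and every heavy update, the level tests whether the open round has progress at least $a$ or length at least $b^3$. If so, it closes the round and opens a new one. For a round $(u,v]$, let $E$ be the list of distinct elements touched by its heavy updates.

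Closed rounds are processed in order by the level's *worker*. Its work is divided into *jobs*. A job consists of *steps*, each of $O(1)$ uninterrupted instructions. An element is *pending* at the level from the time of a heavy update on it until the worker releases it. Pending elements are kept in a balanced tree keyed by record address. This tree stores their homes, if any, and the round of their last heavy update.

### 2.2 Invariants

The following hold at each level between jobs.

- **I.1** Every block has between $1$ and $s$ cells. Of two distinct adjacent blocks, at least one is full.
- **I.2** The home of an element is the block containing its cell. During Phase 3 below, we only require that the home contain a cell within distance $10a$ of the element's cell.
- **I.3** The index of a block holds exactly the non-pending elements whose home it is. The non-pending elements of $V$ and of $Q$ are the same.
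- **I.4** Before the round $(u,v]$ is processed, $V=Q_u$. From the end of its Phase 3, $V=Q_v$. In between, $V$ differs from $Q_u$ only by removals and insertions of elements of $E$.
- **I.5** The oldest round not yet completely processed began at most $3b^3$ updates ago.
- **I.6** Every light update is a search for an element with $\tau<a$.

The operations maintain I.1–I.4 directly, and we prove I.5 and I.6 in Section 4. The whole argument is one induction on time. Two observations follow from I.1 and from the rule for closing rounds.

- **O.1** An interval of $d$ cells meets $O(1+d/s)$ blocks. An interval of fewer than $s$ cells contains at most two boundaries.
- **O.2** A round has progress at most $2a$ and length at most $2b^3$. In particular $|E|\le2a$. A closed round has length at least $a/2$.

### 2.3 Operations

We describe the interface operations first, then the helper operations of a worker, and finally the processing of a round.

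**Find$(e)$.** Let each $y\in P$ own the key interval $[\mathrm{pred}(y),\mathrm{succ}(y)]$, which we read from the sorted list. This interval contains $e$ exactly when $y\in\{\mathrm{pred}(e),e,\mathrm{succ}(e)\}$. Find stops as soon as it meets such a $y$. It proceeds in stages.

- Stages $j=0,1$ scan the $O(1)$ elements of $Q$ with $\tau<s_j$.
- Stage $j=2,\dots,L$ first completes the running job of level $j$, if there is one. The *near* blocks of the level are $C$ and the four blocks on either side of it. In the index of each near block we find the largest key $\le e$ and the smallest key $\ge e$, and test their intervals.
- Stage $L+1$ searches the global tree.

**Predecessor$(e)$ and Successor$(e)$.** Call Find and read the answer from the sorted list.

**Search$(e)$.** Call Find, which decides whether $e\in P$. If so, continue through the stages until $e$ itself is met, say at stage $j$. Then call Update$(e,j)$.

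**Insert$(e)$ and Delete$(e)$.** Locate $e$ in the global tree and call Update$(e,L+1)$.

**Update$(x,j)$.** The update is heavy for the levels $i\le j+1$.

1. Complete the running job at each of these levels.
2. At each of them, make $x$ pending, remove it from its index if it is in one, and add it to $E$ for the open round unless it is already there.
3. Change $Q$, the records and the counters. For an insertion or deletion, also change the sorted list and the global tree.
4. At each of these levels, test whether to close the round, and then run the worker for $\gamma$ whole jobs or until it is idle. Here $\gamma$ is the constant of Lemma 4.
5. At the level whose turn it is, test whether to close the round, and then run the worker for one step.

In particular, no element becomes pending at a level while a job of that level is running.

**Move$(x,B)$.** This makes $B$ the home of $x$. If $x$ is pending, we change its entry in the pending tree. Otherwise we delete $x$ from its present index and insert it into that of $B$.

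To *transfer* a cell is to give an end cell of a block to the adjoining block. We Move its element and adjust the sizes and ends of both blocks. If necessary we also adjust $C$ and the rank of $\bot$. The sentinel can be transferred, but is never indexed.

**Remove$(x)$.** Delete $x$ and its cell from $V$ and from its block $B$. If $B$ was full and has a non-full neighbour, transfer one cell from that neighbour to $B$. Discard a block that becomes empty.

This preserves I.1. A block stops being full only if its neighbours are full, and the neighbours of a discarded block are full.

If $B=C$, we must know whether $x$ precedes $\bot$ in $C$ in order to maintain the rank. Remove is only called while $V$ is a subring of $Q_u$. So $x$ precedes $\bot$ exactly when the first element of $C$ is not $\bot$ and is at least as old as $x$ in $Q_u$. We test this using the access times at time $u$.

**Append$(x)$.** Insert $x$ into $V$ immediately before $\bot$, in a new cell of $C$, with home $C$. If $C$ now has $s+1$ cells, transfer one to a non-full neighbour. If there is no such neighbour, create a new block next to $C$ to receive the cell. The new block has only full neighbours, so I.1 is preserved.

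**Process$(u,v]$.** The worker handles a closed round in five phases.

*Phase 0.* If $Q_u$ has fewer than $s/4$ elements, enter small mode. By I.1 there is then only one block. If the level is in small mode and $Q_u$ has more than $s/2$ elements, enter large mode, with $\bot$ first in the single block. By O.2 the block never fills up in small mode.

*Phase 1.* Remove every element of $E\cap Q_u$.

*Phase 2.* Append every element of $E\cap Q_v$.

Now $V$ and $Q_v$ have the same elements. The next lemma shows that their orders differ only near the sentinel.

**Lemma 1.** *Suppose that the level is in large mode. Let $f$ be the number of elements outside $E$ that have a front search in the round. After Phase 2, write $V=\bot\,F\,M\,R$ with $|F|=|R|=5a$. Then $Q_v=\bot\,F'\,M\,R'$ for some sequences $F'$ and $R'$ with $|F'|=5a-f$. Moreover, no element has two front searches in the round.*

*Proof.* Throughout the round, $n\ge s/4-2a\ge s/8$. Once accessed, an element has $w\le2b^3$ for the rest of the round, so it stays out of the older half. Hence a front search is always the first touch of its element in the round.

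Let $x\notin E$ be touched in the round. By I.6, $\tau(x)<a$ at its first search.

Suppose this is a rear search. Until then, only deletions have decreased $w(x)$. So $w(x)<3a$ in $Q_u$ and $w(x)<5a$ in $V$. Thus $x\in R$.

Suppose it is a front search. Until then $q(x)<a+2b^3$, so $x$ and all older elements were in the older half. Every decrease of $q(x)$ was therefore caused by a front search or a deletion. By O.2, $q(x)<3a$ in $Q_u$, and hence in $V$. Thus $x\in F$.

The elements of $E\cap Q_v$ lie in $R$. So $M$ has no touched element, and $F$ has exactly $f$. Finally, $Q_v$ arises from $V$ by moving the touched elements to the newest end in some order. ∎

Cyclically, then, $Q_v$ arises from $V$ by writing $R'\bot F'$ into the $10a+1$ cells occupied by $R\bot F$. We call these cells the *window*. The sentinel advances by $f$ cells, and every cell stays in its block.

*Phase 3.* In small mode there is nothing to repair. In large mode, first compute $f$. By Lemma 1, it is the number of front searches in the round minus the number of $x\in E$ whose last front search, as of time $v$, is later than $u$. There are two cases.

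- The round is *quiet* if $C$ has more than $5a$ cells on each side of $\bot$. No home and no block end changes, and we only add $f$ to the rank of $\bot$.
- Otherwise the round is *busy*. We walk through $R'\bot F'$ in $Q_v$ and Move each element to the block of its new cell. This block is determined by the rank of $\bot$ and the sizes of the $O(1)$ blocks meeting the window. We reset the block ends that lie in the window, and finally reset $C$ and the rank of $\bot$.

All moves stay within the window, so I.2 holds. In both modes the phase ends by declaring $V=Q_v$.

*Phase 4.* Release each $x\in E$ that has had no heavy update after time $v$. If such an $x$ has not been deleted, insert it into the index of its home.

In every phase, one job handles one element. A round therefore has $O(1+|E|)$ jobs, and $O(a)$ more if it is busy.

## 3 Memory management

Two problems remain. A worker must read old versions of $Q$ while updates continue. Also, every level indexes almost all of $P$, so we cannot afford a full pointer per element per level.

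### 3.1 Reading the recent past

We *log* the words of the records, and the words of the slots, connections and tables defined in Section 3.2. A *moment* is a value of a counter of logged writes. Each round stores the moments of its start and end.

We will see that an update causes $O(L)$ logged writes, and $O(1)$ writes to any one word. These counts include jobs completed by queries before the next update.

**Lemma 2.** *With $O(N)$ extra words and $O(1)$ time per write, the value of a logged word at a past moment can be read in $O(\log\Delta)$ steps. Here $\Delta$ is the number of updates between that moment and the end of the read, and we require $\Delta\le s_{L-1}$.*

*Proof.* Divide time into eras of $s_{L-1}$ updates. The eras alternately use two areas of $O(Ls_{L-1})=O(N)$ words. For the current and the previous era, each logged word has an append-only array of pairs (moment, overwritten value). The header of an array carries its era number, so obsolete headers are recognized. Arrays grow by doubling with incremental copying, and old copies stay in place until the area is reused.

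In one step, a reader copies the present value and the two headers. The answer is in the first entry later than the requested moment. If there is no such entry, it is the copied value. There are $O(\Delta)$ later entries, so exponential search from the ends of the arrays takes $O(\log\Delta)$ steps. Only arrays from the era of the requested moment and the following era are inspected, and their existing entries do not change during the read. ∎

The ring $V$ is not stored explicitly. The worker keeps the $O(a)$ pointers changed in Phases 1 and 2 in a balanced tree, and reads all others from $Q_u$. By I.5 and Lemma 2, following a pointer of $V$ or $Q_v$ takes $O(\ell_i)$ steps. To declare $V=Q_v$, the worker resets this tree in constant time. The record of a deleted element is reused only after every level has released it.

### 3.2 Short names

A *container* of level $i$ is either one of its blocks or one extra object, its *inbox*. Each container has an array of $2s_i$ *slots*. Every element of $P$ occupies one slot at each level. This slot is in the inbox if the element is pending, and in its home otherwise. By I.1, I.2 and I.5 there is always room.

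The slots of an element form a doubly linked chain through the levels. Its record and its level-2 slot are joined by ordinary pointers. The other links are compressed as follows.

For each pair of containers $A$ of level $i-1$ and $B$ of level $i$ that share an element, we keep a *connection*. It is listed in an *up-table* of $A$ and a *down-table* of $B$. It stores pointers to $A$ and $B$, its positions in the two tables, and the number of shared elements. Lemma 8 shows that $O(1)$ entries suffice for the up-table and $O(s_i/s_{i-1})$ for the down-table.

A link consists of a table position and a slot number. A slot of level $i$ thus needs $O(\ell_{i+1})=O(\ell_i)$ bits. We pack the slots of each container into words.

Moving an element to another container of its level takes one step. We take a free slot and find the two required connections by scanning two up-tables. We create or discard connections as needed, and rewrite the links. This writes $O(1)$ words, all at this level, at the adjacent levels, or in the record. An insertion creates a chain through the inboxes, and a deletion frees a chain.

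Each level runs $O(1)$ jobs per update, so the write counts claimed in Section 3.1 follow. All objects come from preallocated free lists. A discarded block has empty slots and tables, so it can be reused without initialization.

The index of a block is a sorted sequence of slot numbers, cut into packed *buckets* of between $\ell_i$ and $3\ell_i$ entries. A sole bucket may be smaller. The smallest element of each bucket is its *guard*. The guards are kept, with full pointers to their records, in a balanced search tree.

**Lemma 3.** *At level $i$, every index operation and every job takes $O(\ell_i)$ steps.*

*Proof.* A *translation* converts a record into its level-$i$ slot, or conversely, by following the chain. Lower levels may move the element during a translation, so we read all $O(i)$ words as of the moment at which it began. The result is still valid at the end. Indeed, records never move, and during a job of level $i$ only that job moves slots of level $i$.

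As long as a translation has lasted at most $\ell_i$ updates, each read takes $O(\log\ell_i)$ steps. At this rate the translation takes $O(\log^2\ell_i)$ steps, which the worker receives within $2^i\cdot O(\log^2\ell_i)<\ell_i$ updates. So this bound always holds.

An index search spends $O(\ell_i)$ steps among the guards. It then does a binary search in one bucket, using $O(\log\ell_i)$ translations. The total is $O(\ell_i+\log^3\ell_i)=O(\ell_i)$. An index insertion or deletion also rewrites, splits or merges $O(1)$ buckets and changes $O(1)$ guards, within the same bound.

A job consists of $O(1)$ index operations, translations, reads of old records, and operations on balanced trees of size $O(b^3)$. ∎

## 4 Analysis

We first show that each worker keeps up with the updates. We then show that an outdated ring is good enough for searching, and finally add up time and space. Fix a level $i$.

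### 4.1 The delay of a worker

**Lemma 4.** *There is an absolute integer constant $\gamma$ with the following property. Any consecutive closed rounds that contain $m$ updates, $h$ of them heavy, have at most $\gamma(h+a+m/b)$ jobs.*

*Proof.* By O.2 there are at most $2m/a$ rounds. Since $a=b^2$, it suffices to show that $O(1+h/a+m/b^3)$ of them are busy.

We may assume $m\le b^4$. A longer sequence can be cut between rounds into pieces of at most $b^4$ updates, all but the last having at least $b^4/2$. The bounds for the pieces then add up.

As $n$ changes by at most $b^4$, the mode changes at most once. So the rounds processed in large mode are consecutive, and we consider only these. Let $\Phi_r$ be the sum of the values $f$ over those of them that precede round $r$.

Measure the position of a boundary by its signed distance from $\bot$. A Remove or Append changes each position by $O(1)$. It can create a boundary only next to an existing one, and we call the new boundary a descendant of that one. There are at most $2h$ such calls. Phase 3 decreases all positions by $f$. Hence a boundary that starts at position $p$, and all its descendants, are at positions
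$$p-\Phi_r\pm O(h)$$
when Phase 3 of round $r$ begins.

The total displacement is $O(b^4)$, and the ring has at least $s/8$ cells. So only boundaries that start within $s/32$ of $\bot$, and their descendants, can reach the window. By O.1, at most two boundaries start there. Consequently the values $\Phi_r$ of the busy rounds lie in two intervals of length $O(a+h)$. Since $\Phi_r$ is nondecreasing, $O(1+h/a)$ busy rounds have $f\ge a/2$.

At most $m/b^3$ rounds have length at least $b^3$, and at most $4h/a$ rounds have at least $a/4$ heavy updates. Every other round has progress at least $a$, hence more than $3a/4$ front searches, and it has $|E|<a/4$. Such a round has $f\ge a/2$, so it has already been counted if it is busy. ∎

**Lemma 5.** *Invariant I.5 holds.*

*Proof.* Consider time $t$. Let $t_0\le t$ be the last time at which an update ended with all closed rounds processed, or $0$ if there is none. Put $d=t-t_0$, and let $h$ be the number of heavy updates in $(t_0,t]$.

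In this period every heavy update runs $\gamma$ whole jobs, and every turn runs a step of some other job. By Lemma 3, which applies by induction, turns alone complete a job within $2^i\cdot O(\ell_i)\le\sqrt b$ updates. So at least $\gamma h+d/\sqrt b-2$ jobs are completed.

These jobs belong to rounds closed in $(t_0,t]$. By O.2, those rounds contain at most $d+2b^3$ updates, of which at most $h+2a$ are heavy. Lemma 4 gives
$$\gamma h+d/\sqrt b-2\;\le\;\gamma\,(h+5a+d/b).$$
Hence $d=O(b^{5/2})$, and so $d\le b^3$. The round that was open at time $t_0$ began at most $2b^3$ updates before $t_0$, and all earlier rounds have been processed. ∎

### 4.2 Searching an outdated ring

**Lemma 6.** *A pending element of $P$ has $w\le3b^3$. If each of $x$ and $y$ is a non-pending element or $\bot$, then*
$$|\mathrm{dist}_V(x,y)-\mathrm{dist}_Q(x,y)|=O(b^3).$$

*Proof.* The first claim follows from I.5.

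By I.4 and I.5 there is a time $t'$, at most $3b^3$ updates ago, with two properties. First, $V$ differs from $Q_{t'}$ only by removals and insertions of elements touched after $t'$. Second, no non-pending element has had a heavy update after $t'$.

Deleting the at most $3b^3$ elements touched after $t'$ from both $V$ and $Q$ leaves the same ring. This proves the second claim when each of $x$ and $y$ is untouched or is $\bot$.

Now let $x$ be non-pending and touched after $t'$. In $Q$ it is within $O(b^3)$ of $\bot$. Its first touch after $t'$ was light, so $\tau(x)<a$ at that time by I.6. Each earlier update changed $\tau(x)$ by at most one. Hence $x$ is within $O(b^3)$ of $\bot$ in $Q_{t'}$, and therefore in $V$. We may thus replace $x$ by $\bot$ with an error of $O(b^3)$, and likewise $y$. ∎

**Lemma 7.** *If $x\in P$ and $s_{i-1}\le\tau(x)<s_i$, then $x$ is in the index of a near block of level $i$. Every element in such an index has $\tau\le6s_i$.*

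*Proof.* By I.1, the near blocks contain every cell of $V$ within distance $2s$ of $\bot$, and no cell at distance more than $5s$.

Suppose $b^4\le\tau(x)<s$. Then $x$ is not pending, by Lemma 6. By that lemma and I.2, its home contains a cell within distance $s+O(b^3)\le2s$ of $\bot$. So its home is near, and I.3 applies.

Conversely, an element indexed in a near block is within $5s+10a$ of $\bot$ in $V$. By Lemma 6 it is within $6s$ of $\bot$ in $Q$. ∎

A search of class $j\le L$ therefore has $\tau\le6s_j$; for $j\le1$ this is immediate. An update that is light for level $i$ has $j\le i-2$, so $\tau\le6b<a$. This proves I.6.

**Lemma 8.** *A container of level $i-1$ shares elements with $O(1)$ containers of level $i$. A container of level $i$ shares elements with $O(s_i/s_{i-1})$ containers of level $i-1$.*

*Proof.* Consider any level $j$. By I.1, I.2 and Lemma 6, the elements of one of its containers are pairwise within distance $O(s_j)$ in $Q$. This includes the inbox, whose elements are all close to $\bot$.

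Conversely, take elements that are pairwise within distance $d$ in $Q$. Those pending at level $j$ share the inbox. By Lemma 6 and I.2, the homes of the others all meet one interval of $O(d+s_j)$ cells. By O.1, the elements occupy $O(1+d/s_j)$ containers of level $j$.

Apply these two facts with $j=i-1$ and $j=i$. The running jobs of the two levels and the update in progress move $O(1)$ elements, and so add only $O(1)$ connections. ∎

### 4.3 Proof of Theorem 1

**Time.** By Lemma 7, an element $y$ with $\tau(y)<s_j$, where $j\le L$, is scanned or lies in a near index at some stage up to $j$. By I.3, the indexes contain only elements of $P$. So if $y\in\{\mathrm{pred}(e),e,\mathrm{succ}(e)\}$, then Find stops by that stage. If $y=e$, then Search meets $e$ by that stage.

Let $\tau^*$ be the argument of the logarithm in the claimed bound, and let $j$ be the last stage executed. If $j\le1$, the stages take constant time. If $2\le j\le L$, then $\tau^*\ge s_{j-1}$, and by Lemma 3 they take
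$$O\Big(\sum_{i\le j}\ell_i\Big)=O(\ell_{j-1})=O(\log\tau^*)$$
time. If $j=L+1$ and $P$ is nonempty, they take $O(\log N)$ time, and $\tau^*\ge s_L>N^{1/4}$. Queries on an empty set are answered at once.

Update$(x,j)$ spends $O(\ell_i)$ time at each level $i\le\min(j+1,L)$. For a search it spends $O(1)$ time elsewhere, so it stays within the same bound. For an insertion or deletion the total is $O(\log N)$.

**Space.** By O.1, level $i$ has $O(N/s_i)$ containers. Their slots take $O(N\ell_i/\log N+N/s_i)$ words, apart from the $O(N)$ full pointers of level 2. The tables and connections take $O(N/s_{i-1})$ words. There are $O(N/\ell_i)$ buckets, each taking $O(1+\ell_i^2/\log N)$ words together with its guard. The pending elements, the unprocessed rounds and the changes to $V$ take $O(b^3)=O(N/\ell_i)$ words.

Since $\sum_i\ell_i=O(\log N)$ and $\sum_i1/\ell_i=O(1)$, the sum over all levels is $O(N)$. Logging adds a constant factor and $O(N)$ words. ∎

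## 5 A space lower bound

We now prove Theorem 2 in the following model. The keys $1,\dots,n$ lie in an array of $n$ cells. They may be exchanged, and compared with each other and with the query. In particular, the order of the array may encode information, as it does in implicit dictionaries. A search returns the cell that holds the query key, and it may use unlimited temporary space. Between searches, the rest of the state is described by $r$ bits. An extra copy of a key counts as $\lambda=\lceil\log n\rceil$ bits.

Give a search for $x$ the *budget* $c\lceil\log q(x)\rceil$, for an integer constant $c\ge1$. Assume that on every sequence of searches, the number of comparisons exceeds the total budget by at most $g(n)$, for an arbitrary function $g$. We show that
$$r\ge\frac{n\log n}{32c}-O(n\log\log n)$$
by encoding an arbitrary permutation $\pi$ of the keys.

**Choosing a state.** A *lap* searches for all keys in the order $\pi$, and leaves them in recency order $\pi$. There is a history ending in recency order $\pi$ after which every continuation that again ends in order $\pi$ stays within its own budget. Otherwise we could keep appending continuations that each exceed their budget by at least one, and the total excess would eventually pass $g(n)$. Let $\sigma$ be the state after such a history.

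**Encoding $\pi$ from $\sigma$.** In a lap from $\sigma$ every search has $q=0$, so the lap makes at most $cn$ comparisons. Given $\sigma$ and their outcomes, which take $2cn$ bits, we can simulate the lap. The returned cells reveal $\pi$.

**Encoding $\sigma$.** We write down the $r$ extra bits. It remains to describe the array. Form a set $D$ by choosing each key independently with probability $p=1/(16c)$. Starting from $\sigma$, search for the keys of $D$ in increasing order, and then run a lap. In this lap every key outside $D$ has $q=0$. So the whole continuation makes at most $c(n+2|D|\lambda)$ comparisons.

Consider only the searches before the lap. Call a comparison in the search for $x$ *costly* if it involves an array key $y\in D$ with $y>x$. Whether this search takes place, and which comparisons it makes, depends only on $D\cap\{1,\dots,x\}$. Conditioned on that set, each of its comparisons is costly with probability at most $2p$. The expected number of costly comparisons is thus at most $2pc(n+2pn\lambda)$.

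We write down the following.

1. The set $D$, and the set of cells that hold its keys in $\sigma$. This takes $2n$ bits.
2. The order of the other keys in the array. This takes $\lceil\log_2(n-|D|)!\rceil\le\log_2n!-|D|\log_2(n/3)+1$ bits.
3. The outcomes of the costly comparisons, with two bits each. In expectation this takes at most $8cp^2n\lambda+O(n)=(p/2)\,n\log n+O(n)$ bits.
4. For each $x\in D$, the number of the first comparison in its search that involves the array key $x$, and which operand is $x$; or a flag if there is no such comparison. If the search makes $m_x$ comparisons, a prefix code uses $O(\log(m_x+2))$ bits. Since $\sum_xm_x=O(n\log n)$, concavity bounds the total by $O(n\log\log n)$.

The decoder simulates the searches for $D$ and tracks all exchanges. When the search for $x$ begins, it has identified every array key except those of $D$ that are at least $x$. Item 4 identifies $x$ before it is first compared, and otherwise the returned cell does. Any comparison that still has an unidentified operand is costly, so item 3 supplies its outcome. The decoder evaluates all other comparisons itself. At the end every key is identified, and the decoder knows the array of $\sigma$.

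For each $\pi$, some choice of $D$ therefore gives an encoding of at most
$$r+\log_2n!-(p/2)\,n\log n+O(n\log\log n)$$
bits. Some permutation needs at least $\log_2n!-1$ bits, and the bound on $r$ follows. ∎

## 6 Further work

Our space and update bounds are stated in terms of the capacity $N$. It would be useful to make them follow the current size $n$ while keeping all bounds worst-case. Global rebuilding does not apply directly, since constant-time searches keep changing the recency order while the new structure is built.

We reach linear space by packing short names into words. Can a queueish dictionary on a pointer machine use linear space? It is also open whether the base of the logarithm can be raised to the cache-line size cache-obliviously, as was done for the working-set bound in [2].

Finally, one may ask for a queueish form of the unified bound, with search time $O(\log\min_y(\tau(y)+d(x,y)))$, where $d$ is rank distance. A cheap search could then remove an element far from the sentinel, so I.6 would no longer hold.
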